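# Sharp bounds on the holographic multipartite entanglement entropy from CMB temperature fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the holographic multipartite entanglement entropy of a CFT$_3$ vacuum for smooth subsystems of arbitrary shape and topology, without expanding in the fluctuations. The finite term of the entropy of one subsystem obeys a sharp inequality that is quadratic in the perimeter and is saturated by straight belts. On a flat torus, equal straight belts therefore give the global maximum of the multipartite entropy at fixed interface length, and the deficit of any other partition controls the variance of its entanglement temperature. On the sphere, in the limit of long interfaces, we determine the largest entropy compatible with any prescribed temperature map. It is exactly quadratic in the map and depends only on the total angular power.

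## 1 Introduction

Entanglement entropy measures how strongly a region is correlated with its surroundings. In the AdS/CFT correspondence it is the area of a bulk minimal surface [1]. For a smooth region $A$ with perimeter $P$ in the vacuum of a CFT$_3$,

$$
S_A=\frac{R^2}{4G_N}\Big(\frac{P}{\epsilon}-F(A)+o(1)\Big), \tag{1.1}
$$

where $R$ is the AdS radius and $\epsilon$ is the cutoff. The finite term $F(A)$ depends nonlocally on the shape, and it is known in closed form only for very symmetric regions.

Prihadi, Dwiputra and Zen [2] proposed to describe cosmic microwave background (CMB) anisotropy with the holographic multipartite entanglement entropy (HMEE), $M=\sum_i S_{A_i}$, of a partition into $N$ subsystems. For straight belts of nearly equal width, they found that $\delta S$ is proportional to the change of width and that $M$ is stationary at first order. They then matched the entropy fluctuations to the temperature two-point function in $d=3$. The passage from straight belts to general shapes, and thus to the spherical sky, was left as an assumption. Their later work [3] treats fluctuations of the de Sitter horizon entropy.

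Several bounds are known for general shapes. Discs minimize $F$, so $F\ge2\pi$ [4–6]. A region with $n$ boundary curves has $F\ge2\pi n$, and the analogous statement has been argued for every CFT$_3$ [7]. Bernstein [8] and Nguyen [9] proved $F\ge P$ on the unit sphere, and Nguyen gave refinements that depend on the position of the minimal surface in the bulk. Trial surfaces for ellipses and superellipses give bounds that become sharp in the thin limit [10, 11]. However, a partition into thin belts has $\sum_iF(A_i)$ quadratic in its total length, and the general bounds in terms of boundary data do not capture this growth.

In this work we prove the quadratic bound with its optimal constant. Define

$$
\sigma=\int_0^1\frac{v^2\,dv}{\sqrt{1-v^4}}=\sqrt\pi\,\frac{\Gamma(3/4)}{\Gamma(1/4)},\qquad \kappa=4\sigma^2\simeq1.436,\qquad \beta=\tfrac12-\sigma^2 .
$$

Every smooth region of the plane, a flat torus or the sphere satisfies

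$$
F(A)\ \ge\ \kappa\,\frac{P^2}{4|A|}+\beta\oint_{\partial A}k\,ds , \tag{1.2}
$$

where $|A|$ is the area and $k$ is the geodesic curvature of the boundary. The last term cancels in a sum over a partition, so the first-order stationarity found in [2] becomes a global maximum principle. We then localize the inequality and show that it is asymptotically attained for every temperature map on the sphere.

Our trial surfaces come from the method of interior parallels, developed for membranes by Makai, Pólya, Payne, Weinberger and Hersch [12]. Summing such estimates over a partition is familiar from bounds on nodal length [13]. The continuum limit is modelled on results for the optimal placement of long Dirichlet curves [14]. To our knowledge, Eq. (1.2) and its consequences for the entropy are new.

Sec. 2 prepares the geometric tools. Sec. 3 treats belts, then arbitrary subsystems, then partitions. Sec. 4 takes the continuum limit on the sphere, and Sec. 5 expresses it through the two-point function. Sec. 6 discusses the scope of the results.

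## 2 Entangling Curves and Their Parallels

### 2.1 Trial Surfaces in AdS$_4$

Let $X$ be the plane or a flat torus ($K=0$), or the unit sphere ($K=1$). In units of $R$, the bulk time slice is

$$
ds^2=\frac{dr^2}{r^2-K}+(r^2-K)\,ds_X^2,\qquad r\le 1/\epsilon .
$$

For the torus this is the periodically identified Poincaré geometry, as appropriate to the straight belt approximation of [2]. The bracket in Eq. (1.1) is the infimum of the area over surfaces homologous to $A$ and anchored on $\partial A$ at $r=1/\epsilon$. We always take $\epsilon\to0$ first.

We use two published facts about $F$. It is finite for a smooth compact region [4, 15]. On the sphere $F\ge2\pi$, with equality for round caps [4, 8].

A graph $r=u(x)$ over $A$ has area $\int_A\sqrt{(u^2-K)^2+|\nabla u|^2}$. Hence every positive Lipschitz function $u\le1/\epsilon$ that equals $1/\epsilon$ on $\partial A$ gives

$$
\frac P\epsilon-F(A)+o(1)\ \le\ I[u]\equiv\int_A\sqrt{u^4+|\nabla u|^2}. \tag{2.1}
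$$

On the sphere $u$ may drop below $1$. In that case we use the graph of $\max(u,1+\eta)$ with $0<2\eta+\eta^2\le\min u^2$. Its area element is still bounded by the integrand of $I[u]$.

### 2.2 The Length of Parallel Curves

Let $A$ be connected, and let $\rho(x)$ be the distance from $x\in A$ to $\partial A$. Write $t_A=\max\rho$, and let $\ell(t)$ be the length of $\{\rho=t\}$. For a metric with Gaussian curvature $K$, set

$$
\gamma=2\pi\chi(A)-\int_A\max(K,0),
$$

where $\chi$ is the Euler characteristic. On $X$, the Gauss–Bonnet theorem gives $\gamma=\oint k\,ds$. The inequality of Fiala, Sz.-Nagy and Hartman [16] implies

$$
\ell(t)\le P-\gamma t\qquad\text{for almost every }0<t<t_A. \tag{2.2}
$$

We recall a proof for the two cases we need: the metric of $X$, and an arbitrary smooth metric on the sphere with $t$ below half its injectivity radius.

Choose a finite set $Y\subset\partial A$ within distance $\delta$ of every boundary point, and put $E_t=\{x\in A:\operatorname{dist}(x,Y)>t\}$. For $\delta<t<t_A$ this set is nonempty and is bounded by finitely many arcs of circles of radius $t$. On the torus we draw the circles in the covering plane, and on the round sphere we avoid antipodal pairs in $Y$.

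Distinct circles meet in finitely many points, so the perimeter of $E_t$ is continuous in $t$. Tangencies and triple intersections occur for only finitely many $t$. At all other $t$ the corners of $E_t$ are convex, with exterior angles $\theta_i$, and

$$
-\frac{d}{dt}\operatorname{Per}(E_t)=\int_{\partial E_t}k+\sum_i2\tan\frac{\theta_i}2\ \ge\ \int_{\partial E_t}k+\sum_i\theta_i=2\pi\chi(E_t)-\int_{E_t}K .
$$

Each component of $A\setminus E_t$ contains a boundary curve of $A$, since any of its points can be moved along a geodesic towards $Y$ until it meets $\partial A$. It also contains a boundary curve of $E_t$, since $A$ is connected. A connected surface with at least two boundary curves has $\chi\le0$. Therefore $\chi(E_t)\ge\chi(A)$, and the right side above is at least $\gamma$.

It follows that $|E_t|-\gamma t^2/2$ is convex. Put $V(t)=|\{\rho>t\}|$. Since $V(t)\le|E_t|\le V(t-\delta)$, letting $\delta\to0$ shows that $V-\gamma t^2/2$ is convex. Now $V'=-\ell$ almost everywhere and $V'(0)=-P$, which proves Eq. (2.2).

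On $X$ the bound extends to a range that is known in advance. If $\gamma>0$, Eq. (2.2) gives $t_A\le P/\gamma$ and $|A|=\int\ell\,dt\le P^2/2\gamma$. Thus, for either sign of $\gamma$, we have $P-\gamma t\ge0$ when $t\le2|A|/P$. Because $\ell=0$ beyond $t_A$,

$$
\ell(t)\le P-\gamma t\qquad\text{for almost every }0<t\le2|A|/P. \tag{2.3}
$$

### 2.3 The Straight Belt Profile

Put $s(v)=\int_0^v x^2dx/\sqrt{1-x^4}$, so that $s(1)=\sigma$. For a height $a>0$, define $h(t)$ by $t=a\,s(h/a)$ when $0\le t\le\sigma a$, and by $h=a$ afterwards. This is half of the minimal surface of a straight belt [1], continued by a flat roof. For $u=1/h(t)$, the integrand of Eq. (2.1) is

$$
g(t)=\frac{\sqrt{1+h'^2}}{h^2}=\frac{a^2}{h^4}\ \ge\ \frac1{a^2}.
$$

With $v=h/a$ we have $(g-a^{-2})\,dt=a^{-1}v^{-2}\sqrt{1-v^4}\,dv$, and

$$
\frac{\sqrt{1-v^4}}{v^2}=-\frac{d}{dv}\Big(\frac{\sqrt{1-v^4}}{v}+2s(v)\Big). \tag{2.4}
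$$

Hence $J(\delta)\equiv\int_\delta^1v^{-2}\sqrt{1-v^4}\,dv=1/\delta-2\sigma+O(\delta^3)$. The function $J(\delta)-1/\delta$ is increasing, so we also have $J(\delta)\ge1/\delta-2\sigma$.

Let $t_\epsilon=O(\epsilon^3)$ solve $h(t_\epsilon)=\epsilon$. Using Eq. (2.4), with an integration by parts in the second line,

$$
\begin{aligned}
\int_{t_\epsilon}^{\sigma a}(g-a^{-2})\,dt&=\frac1\epsilon-\frac{2\sigma}a+O(\epsilon^3),\\
\int_0^{\sigma a}t\,(g-a^{-2})\,dt&=\int_0^1 s(v)\frac{\sqrt{1-v^4}}{v^2}\,dv=\int_0^1(v-2ss')\,dv=\beta .
\end{aligned} \tag{2.5}
$$

The second integral does not depend on $a$. This will allow the curvature terms of subsystems of different sizes to cancel.

## 3 Holographic Multipartite Entanglement Entropy for Arbitrary Shapes

### 3.1 Definition of the Partition

Let $X$ be compact. A partition is a finite family $\Gamma$ of disjoint smooth closed curves that divides $X$ into connected subsystems $A_1,\dots,A_N$, with each curve separating two different subsystems. If $\mathcal L$ is the total length of $\Gamma$, the HMEE is

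$$
M=\frac{R^2}{4G_N}\Big(\frac{2\mathcal L}\epsilon-\mathcal F+o(1)\Big),\qquad \mathcal F=\sum_{i=1}^NF(A_i).
$$

At fixed $\mathcal L$, maximizing $M$ means minimizing $\mathcal F$.

The entanglement temperature of a straight belt is proportional to its inverse width [17]. We drop the constant of proportionality and, for any shape, use the inverse mean width

$$
T_i=\frac{P_i}{2|A_i|},\qquad\text{with average}\qquad \bar T=\frac1{|X|}\sum_i|A_i|\,T_i=\frac{\mathcal L}{|X|}.
$$

### 3.2 Straight Belts and Spherical Bands

To show later that our bounds are attained, we need upper bounds on $F$ for a straight belt on the torus and for a band $\theta_1\le\theta\le\theta_2$ on the sphere. In both cases the bulk metric can be written as

$$
ds^2=\frac1{z^2}\Big(\frac{dz^2}{q^2}+d\tau^2+q^2dy^2\Big),
$$

where $y$ runs along the belt with period $L$.

- On the torus, $q=1$ and $z=1/r$. The edges lie at $z_1=z_2=\epsilon$. For a belt of width $w$, their separation in $\tau$ is $m=\min(w,|X|/L-w)$.
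- On the sphere, $q=\sqrt{1-z^2}$, $L=2\pi$, $z^{-2}=1+(r^2-1)\sin^2\theta$ and $\tanh\tau=\sqrt{1-r^{-2}}\cos\theta$. The edges lie at $1/z_i=\sin\theta_i/\epsilon+O(\epsilon)$. Their separation in $\tau$ tends to $m=\int_{\theta_1}^{\theta_2}d\theta/\sin\theta$.

In both cases $L(1/z_1+1/z_2)=P/\epsilon+o(1)$.

Let $D(\tau,z)$ be the distance from the first edge in the metric $(dz^2+q^2d\tau^2)/z^4$. The two-form $dD\wedge dy$ has norm at most one in the bulk. By Stokes' theorem, any spanning surface therefore has area at least $L$ times the distance between the edges. On the sphere $D$ is constant on the axis $z=1$, and we subtract that constant before applying the theorem.

Take a curve between the edges whose largest $z$ is $Z$. Along it, the Cauchy–Schwarz inequality gives

$$
\frac{\sqrt{dz^2+q^2d\tau^2}}{z^2}\ \ge\ \frac{q(Z)}{Z^2}|d\tau|+\sqrt{z^{-4}-Z^{-4}}\,|dz| .
$$

Using $J(\delta)\ge1/\delta-2\sigma$, its length is at least

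$$
\frac1{z_1}+\frac1{z_2}+\frac{q(Z)m}{Z^2}-\frac{4\sigma}Z\ \ge\ \frac1{z_1}+\frac1{z_2}-\frac{\kappa}{q(Z)\,m}.
$$

Its vertical motion alone also makes the length at least $1/z_1+1/z_2-2/Z$. On the sphere $q(Z)^2+Z^2=1$, so the smaller of $\kappa/(q(Z)m)$ and $2/Z$ is at most $\sqrt{\kappa^2/m^2+4}$. We obtain

$$
F(\text{belt})\le\frac{\kappa L}m,\qquad F(\text{band})\le2\pi\sqrt{\frac{\kappa^2}{m^2}+4}\ \le\ \frac{2\pi\kappa}m+4\pi . \tag{3.1}
$$

### 3.3 A Subsystem of Arbitrary Shape

Let $A$ be connected. We place the belt profile along the parallels of $\partial A$ by choosing $u=\min\big(1/h(\rho),1/\epsilon\big)$. The layer $\rho<t_\epsilon$ contributes $O(\epsilon)$ to $I[u]$. Since $|\nabla\rho|=1$ almost everywhere, the coarea formula gives

$$
I[u]=\frac{|A|}{a^2}+\int_{t_\epsilon}^{\sigma a}\ell(t)\,(g-a^{-2})\,dt+O(\epsilon).
$$

The weight $g-a^{-2}$ is nonnegative. Whenever $\ell(t)\le P-\gamma t$ on $(0,\sigma a)$, Eq. (2.5) therefore yields

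$$
I[u]\le\frac P\epsilon-\frac{2\sigma P}a+\frac{|A|}{a^2}-\beta\gamma+o(1). \tag{3.2}
$$

Choose $a=|A|/(\sigma P)$. Then $\sigma a=|A|/P$, so Eq. (2.3) supplies the required condition. Combining Eqs. (2.1) and (3.2) gives $F\ge\sigma^2P^2/|A|+\beta\gamma$, which is Eq. (1.2).

For a disconnected region we take the union of the trial surfaces of its components. The term $\gamma$ is additive, and $\sum P_i^2/|A_i|\ge P^2/|A|$, so Eq. (1.2) holds again.

We now examine equality. In the collar where $\rho$ is smooth, the Euler–Lagrange expression of $I$ at $u=1/h(\rho)$ has two parts. One is the straight belt equation, which $h$ solves. The other is $k_tu'/g$, where $k_t$ is the curvature of the parallel at distance $t$. If $k\ne0$ somewhere, this second part is nonzero on an open set away from $\partial A$. A variation supported there lowers $I$ by an amount independent of $\epsilon$, so the inequality is strict.

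Conversely, for a straight belt of width $w$ covering at most half the torus, Eqs. (1.2) and (3.1) together give $F=\kappa L/w$. We have proved the following.

**Result 1.** *Every smooth compact region of $X$ with nonempty boundary obeys Eq. (1.2). Equality requires $k\equiv0$, and it holds for straight belts covering at most half of a flat torus. In particular, $\kappa$ cannot be increased.*

A different profile gives a companion bound in the plane that is sharp for discs. Take $h=\sqrt{a^2-(a-t)^2}$ for $t\le a$, followed by a flat roof, with $a=2|A|/P$. Now $t_\epsilon=O(\epsilon^2)$, and we use $u=1/h(\rho+t_\epsilon)$. Here $g=a/h^3$. The two integrals in Eq. (2.5), taken up to $t=a$, become $1/\epsilon-1/a+o(1)$ and $1/2$. The shift contributes only $O(t_\epsilon/\epsilon)$, and the same steps give

$$
F(A)\ge\frac{P^2}{4|A|}+\pi\chi(A). \tag{3.3}
$$

For a simply connected region this reads $F-2\pi\ge(P^2-4\pi|A|)/(4|A|)$. It strengthens the disc theorem of [4–6] by an explicit isoperimetric deficit.

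### 3.4 The Homogeneous Mode as a Global Maximum

Now sum Eq. (1.2) over a partition. Every interface appears twice with opposite signs of $k$, so the curvature terms cancel for any topology of the subsystems. What remains is $\mathcal F\ge\kappa\sum_i|A_i|T_i^2$.

Suppose that $X$ is a torus and $\mathcal F=\kappa\mathcal L^2/|X|$. Then all the $T_i$ are equal, and by Result 1 all interfaces are closed geodesics. Disjoint closed geodesics on a flat torus are parallel, so the subsystems are equal straight belts. Conversely, $N\ge2$ such belts saturate Result 1 individually.

**Result 2.** *Every partition of a flat torus or of the sphere satisfies*

$$
\mathcal F\ \ge\ \kappa\frac{\mathcal L^2}{|X|}+\kappa\sum_{i=1}^N|A_i|\,(T_i-\bar T)^2 . \tag{3.4}
$$

*On the torus, $\mathcal F=\kappa\mathcal L^2/|X|$ holds exactly for partitions into equal parallel straight belts.*

Thus no bending, reconnection or change in the number of subsystems can raise $M$ above its homogeneous value at fixed $\mathcal L$.

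As an example, the dipole configuration of [2] on an $L\times L$ torus has widths $L/N$ and $(1\pm x)L/N$ in equal numbers. At large $N$ it gives

$$
\mathcal F=\kappa N^2\Big(1+\frac{2x^2}{3(1-x^2)}\Big).
$$

The second-order change of $M$ is therefore negative, opposite to the sign printed in [2].

## 4 HMEE on the Sphere in the Continuum Limit

The temperature $T_i$ is an average over a subsystem, which may extend across the whole sky. A map of the sky requires a local quantity. We use the interface length per unit area, which for thin belts is the inverse local width.

Let $\nu$ be arc length on $\Gamma$ divided by $\bar T=\mathcal L/4\pi$, so that $\nu$ has total mass $4\pi$. We say that a sequence of partitions with $\mathcal L\to\infty$ *realizes* the map $\Theta(\hat n)$ if $\nu$ converges weakly to $\Theta\,d\Omega$. For belts of fixed length, $\mathcal L\to\infty$ is the large $N$ limit.

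### 4.1 Localizing the Bound

Fix a smooth function $\psi>0$. Below, $C$ denotes constants that depend only on $\psi$. Put $\varphi=\bar T\psi$, and mark with hats the quantities measured in the metric $\varphi^2ds_X^2$. For large $\bar T$, the injectivity radius of this metric exceeds $1$, and $|\hat\nabla\log\varphi|\le C/\bar T$.

Take the belt profile with $a=1/(2\sigma)$, so that $\sigma a=1/2$ and $2\sigma/a=a^{-2}=\kappa$. We claim that every subsystem satisfies

$$
F(A)\ge\kappa\hat P-\kappa|\hat A|+\beta\hat\gamma-\frac C{\bar T}\big(\hat P+|\hat A|+|\hat\gamma|\big). \tag{4.1}
$$

Suppose first that $\hat\gamma>2\hat P$. Then $A$ is a topological disc, $\hat\gamma\le2\pi$ and $\hat P<\pi$. The right side of Eq. (4.1) is below $\kappa\pi+2\pi\beta=\pi(1+\kappa/2)<2\pi$, and the claim follows from $F\ge2\pi$.

Otherwise $\hat P-\hat\gamma t\ge0$ on $(0,1/2)$, so Eq. (2.2) gives $\hat\ell(t)\le\hat P-\hat\gamma t$ throughout this interval. Set $U=1/h(\hat\rho)$ and $u=\min(\varphi U,1/\epsilon)$. Where $u<1/\epsilon$,

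$$
\sqrt{u^4+|\nabla u|^2}\,d\Omega=\sqrt{U^4+|\hat\nabla U+U\hat\nabla\log\varphi|^2}\;d\hat\Omega\ \le\ \Big(g(\hat\rho)+\frac C{\bar T}U\Big)d\hat\Omega .
$$

Since $1/h\sim t^{-1/3}$ is integrable at $t=0$, we have $\int_AU\,d\hat\Omega\le C(\hat P+|\hat A|+|\hat\gamma|)$. The layer where $u=1/\epsilon$ again contributes $O(\epsilon)$.

The integral of $g(\hat\rho)$ is bounded as in Eq. (3.2), with one change. Along each normal to $\partial A$ it starts at $h=\epsilon\varphi\,(1+O(\epsilon^3))$ instead of $h=\epsilon$, where $\varphi$ is evaluated on $\partial A$. Near the boundary $g\,dt=(1+O(h^4))\,dh/h^2$, and the area Jacobian is $1+O(h^3)$. Up to $o(1)$, the change therefore replaces $\hat P/\epsilon$ by $\oint d\hat s/(\epsilon\varphi)=P/\epsilon$. Eq. (2.1) now proves the claim.

To sum Eq. (4.1), note that

$$
\sum_i\hat P_i=2\bar T^2\!\int\psi\,d\nu,\qquad \sum_i|\hat A_i|=\bar T^2\!\int\psi^2d\Omega,\qquad \sum_i\hat\gamma_i=4\pi-\int\max(\hat K,0)\,d\hat\Omega .
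$$

The last expression does not depend on $\bar T$. Since $\chi(A_i)\le1$ and $\sum_i\chi(A_i)=2$, we have $\sum_i|\chi(A_i)|\le2N$. Moreover, $F\ge2\pi$ gives $N\le\mathcal F/2\pi$. Hence $\sum_i|\hat\gamma_i|\le2\mathcal F+C$, and

$$
\Big(1+\frac C{\bar T}\Big)\mathcal F\ \ge\ \kappa\bar T^2\Big(2\int\psi\,d\nu-\int\psi^2d\Omega\Big)-C\bar T .
$$

The bracket on the right is bounded. Dividing, we find that every partition with $\bar T\ge C$ obeys

$$
\mathcal F\ \ge\ \kappa\bar T^2\Big(2\int\psi\,d\nu-\int\psi^2d\Omega\Big)-C\bar T . \tag{4.2}
$$

Along a sequence realizing $\Theta$, the bracket tends to $\int(2\psi\Theta-\psi^2)\,d\Omega$. Its supremum over smooth positive $\psi$ is $\int\Theta^2d\Omega$.

### 4.2 Partitions that Attain the Bound

Suppose first that $\Theta$ equals $\Theta_\alpha>0$ on finitely many disjoint closed caps $B_\alpha$ of radii $b_\alpha$, and vanishes elsewhere. For large $\Lambda$, set $n_\alpha=\lceil\Lambda\Theta_\alpha b_\alpha\rceil$ and $w_\alpha=b_\alpha/n_\alpha$. In $B_\alpha$, draw the concentric circles of radii $w_\alpha,2w_\alpha,\dots,b_\alpha$.

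Their arc length divided by $\Lambda$ is a Riemann sum converging weakly to $\Theta\,d\Omega$. Thus $\bar T/\Lambda\to1$, and these partitions realize $\Theta$.

For a band $A$ of width $w$, the Cauchy–Schwarz inequality gives $m\ge2\pi w^2/|A|$. Eq. (3.1) then gives $F(A)\le\kappa|A|/w^2+4\pi$. Each central cap has $F=2\pi$. The region outside all the $B_\alpha$ has a finite $F$ that does not depend on $\Lambda$. Therefore

$$
\mathcal F\le\sum_\alpha\Big(\frac{\kappa|B_\alpha|}{w_\alpha^2}+4\pi n_\alpha\Big)+O(1)=\kappa\Lambda^2\int\Theta^2d\Omega+O(\Lambda).
$$

By the Vitali covering theorem, such step functions are dense in $L^2$ among nonnegative functions of mean one. A diagonal sequence handles a general $\Theta$. Together with Sec. 4.1, this proves the following.

**Result 3.** *Let $\Theta\ge0$ be square integrable on the sphere, with mean one. Every sequence of partitions realizing $\Theta$ satisfies*

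$$
\liminf\frac{\mathcal F}{\bar T^2}\ \ge\ \kappa\int_{S^2}\Theta^2\,d\Omega , \tag{4.3}
$$

*and there is a sequence realizing $\Theta$ for which $\mathcal F/\bar T^2$ converges to the right side.*

## 5 Two-Point Correlation Functions of the CMB Sky

### 5.1 A Sum Rule for the Angular Power Spectrum

For a straight belt of fixed length, $F=\kappa LT$ exactly. Hence $\delta S=-(R^2/4G_N)\,\kappa LT\cdot\delta T/T$, which is the linear relation of [2] with an explicit coefficient.

Following the proposal of [2], we identify the relative fluctuations of the entanglement temperature with those of the sky:

$$
\Theta=1+\frac{\delta T}T=1+\sum_{j\ge1}\sum_{m=-j}^ja_{jm}Y_{jm},\qquad C_j=\frac1{2j+1}\sum_m|a_{jm}|^2 .
$$

By Parseval's identity and Result 3, the largest HMEE compatible with this map is

$$
M_{\max}=\frac{R^2}{4G_N}\bigg[\frac{8\pi\bar T}\epsilon-4\pi\kappa\bar T^2\Big(1+\sum_{j\ge1}\frac{2j+1}{4\pi}C_j\Big)+o(\bar T^2)\bigg]. \tag{5.1}
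$$

The sum is the temperature two-point function at zero separation. The absence of a linear term is the stationarity found in [2], now on the sphere itself. Terms of cubic and higher order are also absent at order $\bar T^2$, however large the fluctuations are.

Result 3 also limits what can be inferred from this model. Every map is realized by some sequence of partitions. The constraint of fixed total area therefore does not force Gaussian statistics, and reproducing an observed spectrum does not by itself test the identification. What is fixed is the minimal entropy cost of the anisotropy.

### 5.2 Entanglement of the Hot Region

The sky also defines a subsystem directly, namely the hot region $H=\{\delta T\ge0\}$. Any region of the sphere has the same minimal surface as its complement. Averaging Eq. (1.2) over the two gives

$$
F\ \ge\ \frac{\kappa P^2}8\Big(\frac1{|H|}+\frac1{4\pi-|H|}\Big)\ \ge\ \frac{\kappa P^2}{8\pi}. \tag{5.2}
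$$

This holds for every smooth region of the sphere. It is stronger than the bound $F\ge P$ of [8, 9] as soon as $P>8\pi/\kappa\simeq17.5$.

Let $\delta T$ be a centred isotropic Gaussian field with multipoles $2\le j\le j_{\max}$, and let $C_j$ now denote its ensemble spectrum. Its zero set is almost surely smooth. The Kac–Rice formula [18] gives the mean length

$$
\langle P\rangle=\pi\sqrt{2\lambda},\qquad \lambda=\frac{\sum_j(2j+1)\,j(j+1)\,C_j}{\sum_j(2j+1)\,C_j}.
$$

Since $\langle P^2\rangle\ge\langle P\rangle^2$, we obtain

$$
\langle F(H)\rangle\ \ge\ \frac{\pi\kappa}4\,\lambda . \tag{5.3}
$$

The linear bound gives only $\pi\sqrt{2\lambda}$. Eq. (5.3) does not use the identification of temperatures made in Sec. 5.1.

## 6 Conclusions and Discussions

We proved the sharp inequality (1.2) for the finite term of the holographic entanglement entropy of any smooth region. Its curvature term cancels across interfaces. As a result, the homogeneous straight belt partition of a torus is the global maximum of the HMEE at fixed interface length, and the deficit of any other partition controls the temperature variance. On the sphere we found the exact leading value of the maximal HMEE for every temperature map. This removes the restrictions to straight belts and small fluctuations in [2] for $d=3$, the dimension used there for the CMB.

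The results concern classical Ryu–Takayanagi surfaces in the vacuum, and interfaces without junctions. Unlike the bounds of [8, 9], they use least area and are not claimed for every stationary surface. We have not shown that the coefficient $\beta$ is optimal. The identification of the entanglement temperature with the CMB temperature remains a hypothesis of the model, and we have analysed no observational data.

The constant $\kappa$ has a counterpart in every CFT$_3$, the strip coefficient. It would be interesting to know whether strong subadditivity implies Eq. (3.4) with that coefficient in theories without a gravity dual.
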